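\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}
\title[Existence and size of Freiman models]{Existence and size of Freiman models in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In an abelian group, a set $A$ with $|A\cdot A|\le K|A|$ has a Freiman model of order $O(|A|)$. Green, Hegyv\'ari and Hennecart, and Shkredov showed that in Heisenberg groups a power of $|A|$ slightly above $1$ may be needed.

We prove that in general there may be no finite model at all: we construct arbitrarily large sets with $|A\cdot A|<9|A|$ no dense subset of which is Freiman $2$-isomorphic to a subset of a finite group. We then show that translation removes this obstruction. In any group, a set with $|A\cdot A|\le K|A|$ splits into boundedly many pieces having translates with a model of order $O(|A|^{1+\lfloor\log_2K\rfloor})$. This exponent is best possible up to an additive constant.
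\end{abstract}

\maketitle

\section{\bf Introduction}

Groups are written multiplicatively. For subsets $X,Y$ of a group we put $XY=\{xy\,\mid\,x\in X,\ y\in Y\}$. We write $X^n$ for the product of $n$ copies of $X$, and $X^{-n}$ for the set of inverses of the elements of $X^n$. The commutator $aba^{-1}b^{-1}$ is denoted by $[a;b]$.

Let $s\ge2$. A map $\pi$ from a subset $A$ of some group into a group $G$ is a Freiman $s$-isomorphism (onto its image) if
$$
a_1^{\epsilon_1}\cdots a_s^{\epsilon_s}=b_1^{\epsilon_1}\cdots b_s^{\epsilon_s}
\iff
\pi(a_1)^{\epsilon_1}\cdots \pi(a_s)^{\epsilon_s}=
\pi(b_1)^{\epsilon_1}\cdots \pi(b_s)^{\epsilon_s}
$$
for all $a_i,b_i\in A$ and all signs $\epsilon_i=\pm1$. We then call $G$ an \emph{$s$-model} of $A$. An $s$-model is also an $s'$-model for $2\le s'\le s$.

The proof of Freiman's theorem for abelian groups rests on the following modelling lemma of Green and Ruzsa \cite[Proposition 1.2]{GR}:

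{\sl If $A$ is a finite subset of an abelian group and $|A^2|\le K|A|$, then $A$ has an $s$-model of order at most $(10sK)^{10K^2}|A|$.}

A nonabelian version, even for a large subset of $A$, would reduce the study of small squaring sets to that of dense subsets of finite groups. Green \cite{G} showed that no such version holds for $s\ge64$. Hegyv\'ari and Hennecart \cite{HH} reached $s=6$. They gave sets $A_0$ with $|A_0^2|<2|A_0|$ such that every $6$-model of a subset $A$ with $|A|\ge|A_0|^{43/44}$ has order at least $|A|^{33/32-\varepsilon}$. Shkredov \cite{Sh} obtained, for $s=5$ and $|A|\ge|A_0|^{1-\varepsilon}$, the lower bound $\gg|A|^{6(1-\varepsilon)/5}$.

All these sets lie in a finite Heisenberg group, which is itself a model of order at most $|A_0|^{3/2}$. They leave two questions open. Does a small squaring set always have a large subset with a finite model? And what is the true form of the modelling lemma in an arbitrary group? Our first result answers the first question in the negative, already for $s=2$.

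\begin{thm}\label{th1}
There is an absolute constant $c>0$ such that, for every $n$, some solvable group contains a finite set $A_0$ for which:
\begin{itemize}
\item[i)] $|A_0|>n$ and $|A_0^2|<9|A_0|$;
\item[ii)] no $A\subset A_0$ with $|A|\ge3|A_0|^{2/3}$ has a finite $4$-model;
\item[iii)] no $A\subset A_0$ with $|A|\ge|A_0|\exp(-c\sqrt{\log|A_0|})$ has a finite $2$-model.
\end{itemize}
\end{thm}

Finitely generated linear groups are residually finite, so these subsets have no linear model either. The constant $9$ cannot be replaced in iii) by a constant smaller than $2$; see the end of Section \ref{s5}.

In a nonabelian group, a translation need not be a Freiman isomorphism. Our second result is a modelling lemma which holds in every group once translations are allowed.

\begin{thm}\label{th2}
For $K\ge1$ and $s\ge2$ there is a constant $C=C(K,s)$ with the following property. Let $A$ be a finite nonempty subset of any group, with $|A^2|\le K|A|$. Then there are a partition of $A$ into at most $C$ sets $A_j$, elements $a_j\in A_j$ and a finite group $G$ such that:
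\begin{itemize}
\item[i)] $G$ is an $s$-model of each of the sets $a_j^{-1}A_j$;
\item[ii)] $|G|\le C|A|^{1+\lfloor\log_2K\rfloor}$.
\end{itemize}
\end{thm}

By Theorem \ref{th1}, the translations cannot be omitted. Nor can the exponent be made independent of $K$:

\begin{thm}\label{th3}
Let $d\ge2$ be even and $\varepsilon>0$. There is $c=c(d,\varepsilon)>0$ such that, for every $n$, some finite group $H$ contains a set $A_0$ for which:
\begin{itemize}
\item[i)] $|A_0|>n$ and $|A_0^2|<2^d|A_0|$;
\item[ii)] if $A\subset A_0$, $|A|\ge|A_0|\exp(-c\sqrt{\log|A_0|})$ and $u,v\in H$, then every $2$-model of $uAv$ has order at least $|A_0|^{d-1/d-\varepsilon}$.
\end{itemize}
\end{thm}

Let $\gamma_s(K)$ be the infimum of the exponents admissible in Theorem \ref{th2}. Taking for $d$ the largest even integer not exceeding $\log_2K$, we obtain
$$
\lfloor\log_2K\rfloor-\tfrac32\ \le\ \gamma_s(K)\ \le\ \lfloor\log_2K\rfloor+1
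\qquad(K\ge4,\ s\ge2).
$$

The set of Theorem \ref{th1} lies in a coset of a Heisenberg group over $\Z[1/2]$, inside a group of the type introduced by Hall \cite{Ha} and Abels \cite{Ab}. We use the old observation that, in a finite group, an element conjugate to its square has odd order. Individual finite configurations which embed in no finite group are well known (see \cite{DW}); here we need one inside every large subset. This is done in Section \ref{s3}. In Section \ref{s4} we show, by the sampling method of Croot and Sisask \cite{CS} as used by Sanders \cite{Sa}, that a $2$-isomorphism is an $s$-isomorphism on a large subset.

Theorem \ref{th2} is proved in Section \ref{s5}. We start from the structure theorem of Breuillard, Green and Tao \cite{BGT} and lift the pieces of $A$ to a finite-by-nilpotent group. The reduction of dimension follows the ideas of Bilu \cite{Bi} and of Tessera and Tointon \cite{TT}. Logarithmic bounds for the dimension appear in \cite{Bi,GT1} for abelian groups and in \cite{BGT} for approximate groups, and a sharp one is announced by Jing and Tran \cite{JT}; we prove the version that we need. The main new ingredient is a small finite quotient, constructed in Section \ref{s2}. For balls in a fixed nilpotent group, such quotients are studied in \cite{BS}. Our bound has to be uniform in the group, whose torsion subgroup is an arbitrary finite group. The argument gives no explicit value for $C(K,s)$.

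Finally, Section \ref{s6} proves Theorem \ref{th3}. As in \cite{G,HH}, we fill the centre of a Heisenberg group by means of exponential sums, now in high dimension and with a random commutator form.

\section{\bf Some properties of finite-by-nilpotent groups}\label{s2}

We denote by $M^{[n]}$ the subgroup generated by the $n$-th powers in a group $M$. The following facts are classical; for the first two see \cite{Ro}.

\begin{enumerate}
\item A finitely generated nilpotent group $M$ is residually finite, and its torsion elements form a finite subgroup $D$. The quotient $M/D$ has a central series with infinite cyclic factors, whose number $h$ is the Hirsch length. In particular, a quotient of $M/D$ of exponent dividing $n$ has order at most $n^h$.

\item A finite nilpotent group has an element whose order equals the exponent of the group. A finite group is nilpotent if its quotient by the Frattini subgroup is nilpotent.

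\item An automorphism of a finite group $H$ has order at most $|H|$ (Horo\v{s}evski\u{\i} \cite{Ho}).

\item Let $F_1\supset F_2\supset\cdots$ be groups, trivial from some point on, with $[F_k;F_l]\subset F_{k+l}$. The maps
$$
t\mapsto g_1^{\binom t1}g_2^{\binom t2}g_3^{\binom t3}\cdots\qquad(t\in\Z),
$$
where $g_k\in F_k$, form a group under pointwise multiplication (Lazard, Leibman; see \cite{Le} and \cite[Section 6]{GT2}). We call them polynomial sequences.
\end{enumerate}

Put $c_h=\operatorname{lcm}(1,2,\dots,2^h)$. The point of the next lemma is that this constant does not depend on the nilpotency class.

\begin{lemma}\label{lem4}
Let $M$ be a finitely generated nilpotent group with Hirsch length $h$ and torsion subgroup $D$. If $c_h|D|$ divides $n\ge1$, then $M^{[n]}\cap D=\{1\}$.
\end{lemma}

\begin{proof}
Dividing by all but one of the Sylow subgroups of $D$, we may suppose that $|D|=p^r$ with $p$ prime. Take a central series
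$$
M=M_0\supset\dots\supset M_h=D\supset\dots\supset M_{h+r}=\{1\}
$$
whose first $h$ factors are infinite cyclic and whose other factors have order $p$. Let $u_i$ generate $M_{i-1}$ modulo $M_i$, and put $M_i=\{1\}$ for $i>h+r$. Since $k+l\le2\max(k,l)$, Property 4 applies to $F_k=M_{\lceil\log_2k\rceil}$.

Suppose that a polynomial sequence $g$ takes its values in $M_{i-1}$. Evaluating at $t=1,2,\dots$ shows that all its coefficients $g_k$ lie in $M_{i-1}$. Those with $k>2^{i-1}$ lie in $M_i$. Hence $g(t)\equiv u_i^{a_i(t)}$ modulo $M_i$, where $a_i$ is an integer combination of the $\binom tk$ with $1\le k\le2^{i-1}$. Moreover $u_i^{-a_i(t)}g(t)$ is a polynomial sequence with values in $M_i$. By induction, any $x_1,\dots,x_l\in M$ satisfy
$$
x_1^t\cdots x_l^t=u_1^{a_1(t)}\cdots u_{h+r}^{a_{h+r}(t)}
$$
with polynomials $a_i$ of this form.

Assume that $x_1^n\cdots x_l^n\in D$. Then $a_i(n)=0$ for $i\le h$. Let $i=h+j$ with $1\le j\le r$. For $1\le k\le2^{i-1}$ we have $k\le2^hp^{j-1}$, so that $v_p(k)\le v_p(c_h)+j-1$, where $v_p$ is the $p$-adic valuation. Therefore
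$$
v_p\Big(\binom nk\Big)\ge v_p(n)-v_p(k)\ge r-j+1 .
$$
As $u_i$ lies in the group $M_{i-1}$ of order $p^{r-j+1}$, we get $u_i^{a_i(n)}=1$. Thus $x_1^n\cdots x_l^n=1$.
\end{proof}

\begin{prop}\label{prop5}
Let $\Gamma=\Gamma_0\supset\dots\supset\Gamma_h=H$ be normal subgroups of a group $\Gamma$. Suppose that $H$ is finite and that each $\Gamma_{i-1}/\Gamma_i$ is infinite cyclic and central in $\Gamma/\Gamma_i$. For every integer $m\ge1$ there is a normal subgroup $N$ of $\Gamma$ such that:
\begin{itemize}
\item[i)] $N\cap H=\{1\}$;
\item[ii)] for $1\le i\le h$, the image of $N\cap\Gamma_{i-1}$ in $\Gamma_{i-1}/\Gamma_i\simeq\Z$ lies in $m\Z$;
\item[iii)] $|\Gamma/N|\le|H|\,(c_hm|H|)^h$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{First step: a nilpotent supplement.} Choose a subgroup $M$ with $MH=\Gamma$ for which $D=M\cap H$ is as small as possible. No proper subgroup $M'$ of $M$ then satisfies $M'D=M$.

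The centralizer of $H$ has finite index in $\Gamma$ and is a finitely generated nilpotent group. So $\Gamma$ is residually finite, and $M$ has a normal subgroup $M_0$ of finite index with $M_0\cap D=\{1\}$. The image of $D$ lies in every maximal subgroup of $M/M_0$, and $M/D$ is nilpotent. By Property 2, $M/M_0$ is nilpotent. Since $M$ embeds in $M/M_0\times M/D$, it is nilpotent too.

\smallskip\noindent
\textbf{Second step: the nonsolvable part of $H$.} Let $R$ be the largest solvable normal subgroup of $H$, and let $M_1$ be the kernel of the action of $M$ on $H/R$ by conjugation. By Properties 2 and 3, the exponent of $M/M_1$ is at most $|H/R|$. Property 1 gives
\begin{equation}\label{e1}
[\Gamma:M_1H]=[M:M_1D]\le|H/R|^h .
\end{equation}
The torsion subgroup of $M_1$ is $D_1=M_1\cap H$. It lies in $R$, because $H/R$ has trivial centre.

\smallskip\noindent
\textbf{Third step: the solvable part of $H$.} We claim that there is a positive integer $n_0\le|R|$, divisible by $|D_1|$, such that $M_1^{[n_0]}$ centralizes $H$.

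Choose $x\in M_1$ whose order in $\operatorname{Aut}(H)$ is the exponent of the image of $M_1$. Take characteristic subgroups $R=R_0\supset\dots\supset R_l=\{1\}$ of $H$ with elementary abelian factors $V_i=R_{i-1}/R_i$. Let $W_i$ be the image of $D_1\cap R_{i-1}$ in $V_i$, so that $\prod|W_i|=|D_1|$. We construct successively positive integers $k_i\le|V_i|$, divisible by $|W_i|$, such that $x^{k_1\cdots k_i}$ acts trivially on $H/R_i$. The claim follows with $n_0=k_1\cdots k_l$.

Let $\tau$ be the automorphism of $H/R_i$ induced by $x^{k_1\cdots k_{i-1}}$. Let $T$ be its restriction to $V_i$, a vector space over some $\F_p$. Since $\tau$ is trivial modulo $V_i$, each $y\in H/R_i$ satisfies $\tau(y)=yv$ for some $v\in V_i$. Hence
$$
\tau^k(y)=y\cdot\Phi_k(T)v,\qquad\text{where }\Phi_k(T)=1+T+\dots+T^{k-1}.
$$
Decompose $V_i=V'\oplus V''$, with $T-1$ nilpotent on $V'$ and invertible on $V''$. For $k'=|V'|$, the operator $\Phi_{k'}(T)=(T-1)^{k'-1}$ vanishes on $V'$. The order $k''$ of $T$ on $V''$ is at most $|V''|$, and $\Phi_{k''}(T)$ vanishes on $V''$. Put $k_i=k'k''$. The polynomial $\Phi_{k_i}$ is divisible by $\Phi_{k'}$ and by $\Phi_{k''}$, so $\tau^{k_i}=1$. Finally, $T-1$ is nilpotent on $W_i$ because $M_1$ is nilpotent. Thus $W_i\subset V'$, and $|W_i|$ divides $k_i$. This proves the claim.

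\smallskip
Now let $n=c_hmn_0$ and $N=M_1^{[n]}$. This subgroup is normal in $M$ and centralizes $H$, so it is normal in $\Gamma$. Lemma \ref{lem4} applied to $M_1$ gives i). For ii), let $\Gamma_i'\subset\Gamma_{i-1}$ be the inverse image of $m\Z$. We apply Lemma \ref{lem4} to $\Gamma/\Gamma_i'$, whose torsion subgroup $\Gamma_{i-1}/\Gamma'_i$ has order $m$. Lastly $[M_1H:NH]\le n^h$, and iii) follows from \eqref{e1} and $n_0\le|R|$.
\end{proof}

\section{\bf The construction, and the case $s=4$}\label{s3}

In this section we prove parts i) and ii) of Theorem \ref{th1}. Let $H$ be the Heisenberg group formed by the triples $[x,y,z]$ with $x,y\in\Z[1/2]$ and $z\in\Z[1/2]/\Z$, under the law
$$
[x,y,z]\cdot[x',y',z']=[x+x',y+y',z+z'+xy'].
$$
The commutator of these two elements is $[0,0,xy'-x'y]$. We work in the solvable group $H\rtimes\langle g\rangle$, where $g$ has infinite order and
$$
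g[x,y,z]g^{-1}=[2x,y/2,z].
$$
For a large integer $q=2^m$, put
$$
A_0=\big\{[x,y,z]g\ \mid\ x,\,qy\in\{0,1,\dots,q-1\},\ 2qz=0\big\}.
$$
Thus $|A_0|=2q^3$. An element of $A_0^2$ has the form
$$
[x+2x',\ y+y'/2,\ z+z'+xy'/2]\,g^2 .
$$
Each of the first two coordinates takes at most $3q-2$ values, and the third is killed by $2q$. Hence $|A_0^2|\le2q(3q-2)^2<9|A_0|$, which is i).

Let $A\subset A_0$ satisfy $|A|\ge3|A_0|^{2/3}>4q^2$. We shall find four elements of $A$ which already prevent a finite model.

Call \emph{line} a subset of $A_0$ on which $y$ and $z+xy$ take prescribed values. Let $J$ be the set of values of $qy$ on $A$. At most $2q|J|$ lines meet $A$. So there is a line $\ell$ such that the set $I$ of values of $x$ on $A\cap\ell$ satisfies $|I||J|>2q$.

Let $V(I)\subset\{0,\dots,m-1\}$ be the set of $2$-adic valuations of the nonzero differences of elements of $I$, and define $V(J)$ likewise. An element of $I$ is determined by its binary digits at the positions in $V(I)$, so $|I|\le2^{|V(I)|}$. The same holds for $J$, whence $|V(I)|+|V(J)|>m+1$. The subsets $V(I)$ and $m-V(J)$ of $\{0,\dots,m\}$ therefore meet. This gives $a,b\in A\cap\ell$ whose $x$-coordinates differ by $k$, and $c,d\in A$ whose $y$-coordinates differ by $t$, where
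$$
kt\ \text{ is an odd integer}.
$$
If $y$ is the second coordinate on $\ell$, we have
$$
u=ab^{-1}=[k,0,-2ky],\quad u'=b^{-1}a=[k/2,0,*],\quad v=cd^{-1}=[*,t,*].
$$
Conjugation by $[*,y,*]$ sends $[x,0,z]$ to $[x,0,z-xy]$. Hence
$$
bub^{-1}=[2k,0,-4ky]=u^2,\qquad [u;v]=1,\qquad[u';v]=[0,0,\tfrac12]\ne1 .
$$
In any group, and with $u,u',v$ formed in this way from $a,b,c,d$, the three statements $bub^{-1}=u^2$, $[u;v]=1$ and $[u';v]\neq1$ are respectively equivalent to
\begin{equation}\label{e2}
\begin{gathered}
b^{-1}ab=a^{-1}ba,\qquad ab^{-1}cd^{-1}=cd^{-1}ab^{-1},\\
c^{-1}b^{-1}ac\ne d^{-1}b^{-1}ad .
\end{gathered}
\end{equation}

Suppose that $\pi$ is a Freiman $4$-isomorphism from $A$ into a finite group. It preserves \eqref{e2}. So the elements
$$
U=\pi(a)\pi(b)^{-1},\qquad U'=\pi(b)^{-1}\pi(a),\qquad W=\pi(c)\pi(d)^{-1}
$$
satisfy $\pi(b)U\pi(b)^{-1}=U^2$, and $W$ commutes with $U$ but not with $U'$. Since $U'=\pi(b)^{-1}U\pi(b)$, we have $U'^2=U$, and $U,U'$ have the same finite order. Thus $U'$ is a power of $U$, and it commutes with $W$. This contradiction proves ii).

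\section{\bf Reduction to $s=2$ and proof of Theorem \ref{th1}}\label{s4}

The next proposition shows that for dense subsets the value of $s$ does not matter, in any group.

\begin{prop}\label{prop6}
Let $s\ge2$ and $K\ge2$. Let $A$ be a finite nonempty subset of a group with $|A^2|\le K|A|$, and let $\pi$ be a Freiman $2$-isomorphism from $A$ into a group $G$. Then $\pi$ is a Freiman $s$-isomorphism on some $A'\subset A$ with
$$
|A'|\ge\exp(-O_s(\log^2K))\,|A| .
$$
\end{prop}

\begin{proof}
Let $\Delta=\{(a,\pi(a))\mid a\in A\}$, so that $|\Delta^2|=|A^2|\le K|\Delta|$. By \cite[Section 1.11]{Ru} and \cite[Proposition 2.40]{TV}, there is $E\subset\Delta$ with $|E|\ge|\Delta|/2$ and
$$
|E^{\epsilon_1}\cdots E^{\epsilon_n}|\le K^{O(n)}|E|
$$
for all $n$ and all signs. Call a pair \emph{faithful} if its two coordinates are both trivial or both nontrivial. By hypothesis, every element of $E^{-1}E^2E^{-1}$ is faithful.

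\smallskip\noindent
\textbf{First step:} We find $W\subset E$ such that $S=WW^{-1}$ satisfies
\begin{equation}\label{e3}
|W|\ge\exp(-O_s(\log^2K))|E|,\qquad S^{8s}\subset E^{-1}E^2E^{-1}.
\end{equation}
Put $\eta=1/(32s)$. For $\mathbf a=(a_1,\dots,a_k)\in E^k$, let
$$
f(x)=\frac1{|E|}\sum_{a\in E}1_{E^2}(ax),\qquad
f_{\mathbf a}(x)=\frac1k\sum_{i=1}^k1_{E^2}(a_ix).
$$
Both functions vanish outside $E^{-1}E^2$. For given $x$ and uniformly random $\mathbf a$, Hoeffding's inequality bounds the probability of $|f_{\mathbf a}(x)-f(x)|>\eta$ by $2e^{-2k\eta^2}$. For a suitable $k=O_s(\log K)$, the expected number of such $x$ is therefore at most $\eta|E|/2$. So at least half of the tuples $\mathbf a$ have at most $\eta|E|$ such points. We call these tuples good.

Consider the map $(\mathbf a,w)\mapsto(a_1w,\dots,a_kw)\in (E^2)^k$, for good $\mathbf a$ and $w\in E$. One of its fibres has at least $K^{-O(k)}|E|$ elements. Their components $w$ are distinct; let $W$ be the set of them. If $(\mathbf a,w)$ and $(\mathbf a',w')$ are in this fibre and $t=ww'^{-1}$, then $f_{\mathbf a'}(x)=f_{\mathbf a}(tx)$. Hence for each $t\in S$ we have $|f(tx)-f(x)|\le2\eta$ outside a set of at most $2\eta|E|$ points.

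It follows that for $t\in S^{8s}$ we have $|f(tx)-f(x)|\le1/2$ outside a set of at most $|E|/2$ points. As $f=1$ on $E$, some $x\in E$ has $f(tx)>0$. This means that $t\in E^{-1}E^2E^{-1}$, and \eqref{e3} is proved.

\smallskip\noindent
\textbf{Second step:} Let $T$ be the union of the $E^j$ with $|j|\le s+1$. Choose a maximal family $y_1,\dots,y_r\in T$ for which the sets $W^{-1}y_i$ are disjoint. Then $T$ is covered by the sets $Sy_i$, and
$$
r\le|E^{-1}T|/|W|\le\exp(O_s(\log^2K)).
$$
Classify each $b\in E$ according to the first of these sets containing $b^j$, for every $|j|\le s+1$. Some class $E'$ has at least $r^{-2s-3}|E|$ elements, and
$$
b^ja^{-j}\in S^2\qquad(a,b\in E',\ |j|\le s+1).
$$
Fix $a\in E'$ and write each $b\in E'$ as $e_ba$. For $|j|\le s$,
$$
a^je_ba^{-j}=(b^ja^{-j})^{-1}\,b^{j+1}a^{-j-1}\in S^4 .
$$
A word of length $2s$ in the elements of $E'$ and their inverses, with exponent sum zero, is a product of $2s$ elements $a^je_b^{\pm1}a^{-j}$ with $|j|\le s$. It thus lies in $S^{8s}$, and is faithful by \eqref{e3}. We take for $A'$ the first projection of $E'$.
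\end{proof}

We can now prove part iii) of Theorem \ref{th1}. Suppose that $A\subset A_0$ has density $\delta\ge\exp(-c\sqrt{\log|A_0|})$ and has a finite $2$-model. Proposition \ref{prop6} with $K=9/\delta$ gives a subset with a finite $4$-model, whose density in $A_0$ is at least $\delta\exp(-O(\log^2(9/\delta)))$. For $c$ small and $q$ large this exceeds $3|A_0|^{-1/3}$, contrary to ii).

\section{\bf Proof of the modelling lemma, Theorem \ref{th2}}\label{s5}

An approximate group with parameter $K$ is a finite symmetric set $S$ containing $1$ such that $S^2$ is covered by $K$ left translates of $S$. We quote two results.

{\sl If $|A^2|\le K|A|$, there is an approximate group $S$ with parameter $O_K(1)$ and size $O_K(|A|)$ such that $A$ is covered by $O_K(1)$ left translates of $S$, and also by $O_K(1)$ right translates of $S$} (Tao \cite[Theorem 4.6]{T}).

{\sl Let $S$ be an approximate group with parameter $K$. There are a finite subgroup $H$, elements $u_1,\dots,u_r$ normalizing $H$, and positive numbers $N_1,\dots,N_r$, with $r=O_K(1)$, such that: the group $G_0=\langle H,u_1,\dots,u_r\rangle$ is nilpotent of class $O_K(1)$ modulo $H$; we have $H\subset S^4$, and $u_i^lH\subset S^4$ for $|l|\le N_i$; the cosets $u_1^{l_1}\cdots u_r^{l_r}H$ with $|l_i|\le N_i/O_K(1)$ are distinct; and $|H|\prod(2\lfloor N_i\rfloor+1)\gg_K|S|$} (this is contained in \cite[Theorem 2.10]{BGT}, with the definition of normal form given there).

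Suppose that Theorem \ref{th2} fails for some $K$ and $s$. For each integer $\nu\ge1$, take a set $A$ for which it fails with $C=\nu$. All objects below depend on $\nu$, except those called \emph{fixed}. The symbols $O$ and $o$ refer to $\nu\to\infty$, and we pass to subsequences freely.

A \emph{chart} of fixed dimension $h\ge0$ consists of the following data.
\begin{itemize}
\item[(a)] A real nilpotent Lie algebra $\n$ of dimension $h$, with a norm such that $\|[x,y]\|=O(\|x\|\|y\|)$. We regard $\n$ as a group by the Baker--Campbell--Hausdorff formula.
\item[(b)] A group $\Gamma$ and a homomorphism $\lambda:\Gamma\to\n$ with finite kernel $H$ and discrete image $\Lambda$. Every point of the unit ball of $\n$ must lie, uniformly, at distance $o(1)$ from $\Lambda$. We put
$$
B(t)=\{\gamma\in\Gamma\ \mid\ \|\lambda(\gamma)\|\le t\}.
$$
\item[(c)] A homomorphism $\rho$ from $\Gamma$ to the group containing $A$, with $|\rho(B(t))|=O(|A|)$ for every fixed $t$. For some fixed $t$, the set $A$ must be covered by $O(1)$ left translates of $\rho(B(t))$, and also by $O(1)$ right translates.
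\end{itemize}
The sets $B(t)$ are symmetric, and (a) gives $B(t)^2\subset B(O(1))$ for fixed $t$. We need two further observations.

$(\alpha)$ \emph{If a normal subgroup of $\Lambda$ contains $x\ne0$ with $\|x\|=O(1)$, then it contains an element $z\ne0$, central in $\n$, with $\|z\|=O(\|x\|)$.} Indeed, by (b), the elements of $\Lambda$ of norm at most $1$ span $\n$. If $x$ is not central, one of them, say $y$, does not commute with $x$. The commutator $[x;y]$ is then nontrivial, has norm $O(\|x\|)$, and lies deeper in the lower central series of $\n$. After at most $h$ such steps we reach a central element.

$(\beta)$ \emph{If $z\in\Lambda\smallsetminus\{0\}$ is central in $\n$, then $\n/\R z$, with the quotient norm and the image of $\Lambda$, inherits the properties required of $\n$ and $\Lambda$ in} (a) \emph{and} (b). Only discreteness needs a word: a point of the image with norm at most $t$ has a lift in $\Lambda$ with norm at most $t+\|z\|$.

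\medskip\noindent
\textbf{First step: a chart exists.} Apply the two quoted results. We may suppose that $r$ is fixed, that $G_0/H$ has class at most a fixed $\sigma\ge1$, and that each $N_i$ is bounded or tends to infinity. Keep only the indices of the second kind, and rename them $1,\dots,k$. Let $Q\subset S^4$ be the union of $H$ and of the cosets $u_i^lH$ with $i\le k$ and $|l|\le N_i$. Then $Q$ is symmetric and $|Q^{k+1}|\gg|S|$. By Ruzsa's covering lemma, $S$, and hence $A$, is covered by $O(1)$ translates of $Q^{2k+2}$ on either side.

Let $\n$ be the free nilpotent real Lie algebra of class $\sigma$ on $e_1,\dots,e_k$. The group $\Lambda$ generated by the $e_i$ is free nilpotent of class $\sigma$, and is discrete and cocompact in $\n$. Take a fixed norm $\|\cdot\|_0$ and put $\|x\|=\|\delta x\|_0$, where $\delta$ is the automorphism of $\n$ with $\delta e_i=e_i/N_i$. Then (a) holds. We have $\n=\Lambda\cdot\Omega$ for a fixed compact set $\Omega$, whose points have norm $o(1)$. This gives the density condition in (b).

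Let $\psi:\Lambda\to G_0/H$ send $e_i$ to $u_iH$. We define
$$
\Gamma=\{(x,y)\in\Lambda\times G_0\ \mid\ \psi(x)=yH\},
$$
and take for $\lambda,\rho$ the two projections. Since $Q\subset\rho(B(O(1)))$, the covering condition in (c) holds. It remains to show that $\rho(B(t))\subset Q^{O(1)}$ for fixed $t$. For this it suffices to write each $x\in\Lambda$ of norm $O(1)$ as a product of $O(1)$ elements $e_i^l$ with $|l|\le N_i$ (compare \cite{BG}).

Suppose that $x$ lies in the $j$-th term of the lower central series of $\Lambda$. Modulo the next term, $x$ is a product of powers $w^l$ of the basic commutators $w=w(e_{i_1},\dots,e_{i_j})$ of weight $j$. The component of degree $j$ of $\delta x$ is bounded, so $l=O(N_{i_1}\cdots N_{i_j})$. Expanding $l$ in the mixed base $\lfloor N_{i_1}\rfloor,\dots,\lfloor N_{i_j}\rfloor$, we write it as a sum of $O(1)$ products $l_1\cdots l_j$ with $|l_a|\le N_{i_a}$. Modulo the next term we have
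$$
w^{l_1\cdots l_j}\equiv w(e_{i_1}^{l_1},\dots,e_{i_j}^{l_j}).
$$
Thus $x=x'x''$, where $x'$ is a product of the required kind, and $x''$ lies in the next term and has norm $O(1)$. We conclude by downward induction on $j$.

\medskip\noindent
\textbf{Second step: a minimal chart is locally injective.} Among all subsequences and all charts on them, choose one with $h$ minimal. Dividing $\Gamma$ by $H\cap\ker\rho$, we may suppose that $\rho$ is injective on $H$. We claim that
\begin{equation}\label{e4}
B(T)\cap\ker\rho=\{1\}\quad\text{for every fixed $T$ and all large $\nu$.}
\end{equation}
Otherwise, along a subsequence, $\lambda(\ker\rho)$ contains a nonzero element of norm $O(1)$. By $(\alpha)$ there is $\zeta\in\ker\rho$ such that $z=\lambda(\zeta)$ is nonzero, central and of norm $O(1)$. Every commutator with $\zeta$ lies in $H\cap\ker\rho$, so $\zeta$ is central in $\Gamma$.

Now $\rho$ factors through $\Gamma/\langle\zeta\rangle$, and $\lambda$ induces a homomorphism $\Gamma/\langle\zeta\rangle\to\n/\R z$ with finite kernel. The new ball of radius $t$ lies between the images of $B(t)$ and $B(t+\|z\|)$. By $(\beta)$ we obtain a chart of dimension $h-1$, a contradiction.

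\medskip\noindent
\textbf{Third step: a central series.} If $h\ge1$, then by (b) the group $\Lambda$ has a nonzero element of norm $o(1)$. Repeated use of $(\alpha)$ and $(\beta)$ therefore gives normed quotients
$$
\n=\n_h\to\n_{h-1}\to\dots\to\n_0=0 .
$$
If $\Lambda_i$ is the image of $\Lambda$ in $\n_i$, then the kernel of $\Lambda_i\to\Lambda_{i-1}$ is generated by a central element $\mu_i\ne0$ of norm $\varepsilon_i=o(1)$. The kernels $\Gamma_i$ of the maps $\Gamma\to\Lambda_i$ form a series as in Proposition \ref{prop5}. Put
$$
b_i=|H|\prod_{j>i}\varepsilon_j^{-1}.
$$
For fixed $t$, the elements of $B(t)$ in one coset of $\Gamma_{i-1}$ occupy $O(1/\varepsilon_i)$ cosets of $\Gamma_i$. So any coset of $\Gamma_i$ contains $O(b_i)$ elements of $B(t)$. In the other direction, a point of $\Lambda_{i-1}$ of norm at most $t$ has at least $1/\varepsilon_i$ lifts in $\Lambda_i$ of norm at most $t+1$. With \eqref{e4} and (c), this yields
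\begin{equation}\label{e5}
b_0\le|B(h)|=O(|A|).
\end{equation}

\medskip\noindent
\textbf{Fourth step: the bound $2^h\le K$.} We use a discrete form of the fibre by fibre proof of the Brunn--Minkowski inequality (see \cite{LM} for real Heisenberg groups). Fix $t$. We show that, uniformly for sets $X,Y\subset B(t)$ each contained in a coset of $\Gamma_i$,
\begin{equation}\label{e6}
|XY|\ge2^{h-i}\sqrt{|X||Y|}-o(b_i).
\end{equation}
This is clear for $i=h$. Assume it for some $i\ge1$, and let $X,Y$ be nonempty and contained in cosets of $\Gamma_{i-1}$. Cut them by the cosets of $\Gamma_i$ into slices $X_k$ and $Y_l$, indexed by $\Gamma_{i-1}/\Gamma_i\simeq\Z$. This factor is central, so products $X_kY_l$ with different values of $k+l$ are disjoint. Let
$$
\xi=\max_k|X_k|,\qquad\omega=\max_l|Y_l|,\qquad F(n)=\max_{k+l=n}\sqrt{|X_k||Y_l|}.
$$
For $0<\tau<1$, the set where $F>\tau\sqrt{\xi\omega}$ contains the sum of the nonempty sets $I=\{k\mid|X_k|>\tau\xi\}$ and $J=\{l\mid|Y_l|>\tau\omega\}$. It thus has at least $|I|+|J|-1$ elements. Integrating over $\tau$, we get
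$$
\sum_nF(n)\ge\sqrt{\xi\omega}\Big(\frac{|X|}\xi+\frac{|Y|}\omega-1\Big)
\ge2\sqrt{|X||Y|}-O(b_i).
$$
The support of $F$ has $O(1/\varepsilon_i)$ elements, since $XY\subset B(O(1))$. By the induction hypothesis,
$$
|XY|\ge2^{h-i}\sum_nF(n)-o(b_i/\varepsilon_i)\ge2^{h-i+1}\sqrt{|X||Y|}-o(b_{i-1}).
$$
This proves \eqref{e6}.

By (c), we can cover $A$ by a fixed number of sets $a_j\rho(B(t))$, with $a_j\in A$ and $t$ fixed. Along a subsequence, each of the quantities
$$
\inf\{T\ \mid\ a_i^{-1}a_j\in\rho(B(T))\}\in[0,\infty]
$$
is bounded or tends to infinity. Boundedness is an equivalence relation on the indices. We keep one index in each class and enlarge $t$. For every fixed $T$, the sets $a_j\rho(B(T))$ are then disjoint when $\nu$ is large. Doing the same on the right, we obtain two partitions into $O(1)$ parts,
\begin{equation}\label{e7}
A=\bigsqcup_ja_j\rho(X_j)=\bigsqcup_l\rho(Y_l)a_l',\qquad 1\in X_j\subset B(t),\quad Y_l\subset B(t).
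\end{equation}

By symmetry, we may suppose that the largest of all the sets $X_j,Y_l$ is $Y_1$. The sets $a_j\rho(X_jY_1)a_1'$ are disjoint subsets of $A^2$. By \eqref{e4}, \eqref{e5} and \eqref{e6} with $i=0$,
$$
K|A|\ge\sum_j|X_jY_1|\ge2^h\sum_j|X_j|-o(|A|)=(2^h-o(1))|A| .
$$
Hence $h\le\lfloor\log_2K\rfloor$.

\medskip\noindent
\textbf{Fifth step: the model.} Fix $T$ with $B(t)^{2s}\subset B(T)$. Let $m$ be the least positive integer such that $m\varepsilon_i>T$ for all $i$. By \eqref{e5}, $m|H|=O(|A|)$. Let $N$ be given by Proposition \ref{prop5}, and put $G=\Gamma/N$. Then
$$
|G|=O(|A|^{h+1})=O(|A|^{1+\lfloor\log_2K\rfloor}).
$$
A nontrivial element of $N$ lies in $\Gamma_{i-1}\smallsetminus\Gamma_i$ for some $i$. Its image in $\n_i$ is a nonzero integer multiple of $m\mu_i$, and so has norm greater than $T$. Thus $N\cap B(T)=\{1\}$.

Together with \eqref{e4}, this shows that $\rho$ and the projection $\Gamma\to G$ are both Freiman $s$-isomorphisms on $B(t)$. So $G$ is an $s$-model of each set $\rho(X_j)$ in \eqref{e7}. The sets $A_j=a_j\rho(X_j)$ satisfy the conclusion of the theorem with $C=O(1)$, contrary to the choice of $A$. Theorem \ref{th2} is proved.

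\medskip\noindent
\textbf{Remark.} For fixed $K<2$, a subset of $A$ of density $\gg_{K,s}1$ has a finite $s$-model without translation. Indeed, the first four steps apply to any sequence of such sets and give $h=0$. So we may view $H$ as a subgroup of size $O(|A|)$, with $|A\cap aH\cap Ha|\gg|A|$ for some $a$. The set $\Omega=(H\cup HaH\cup Ha^{-1}H)^s$ then consists of $O(1)$ cosets $Hw$, and $H_0=\bigcap_{w\in\Omega}w^{-1}Hw$ has index $O(1)$ in $H$. After moving $a$ inside $Ha$, we have $|A\cap H_0a|\gg|A|$. Embed $H$ in its symmetric group by the regular action. Any two free actions of a group on a finite set are conjugate, so some permutation $\tau$ satisfies $\tau e\tau^{-1}=aea^{-1}$ for all $e\in H\cap a^{-1}Ha$. Then $\tau^je\tau^{-j}=a^jea^{-j}$ for $e\in H_0$ and $|j|\le s$, and $ea\mapsto e\tau$ is a Freiman $s$-isomorphism on $H_0a$.

\section{\bf Proof of Theorem \ref{th3}}\label{s6}

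Put $D=d(d-1)/2$, and let $\eta\in(0,1/4)$ be small in terms of $d$ and $\varepsilon$. For a large integer $L$, choose a prime $p$ with
$$
L^{(2-3\eta)D}\le p\le2L^{(2-3\eta)D}.
$$
In particular $2L<p<L^{2D}$. In this section $\|\alpha\|$ is the distance from $\alpha$ to $\Z$, and $e(\alpha)=\exp(2i\pi\alpha)$.

\medskip\noindent
\textbf{First step: the choice of the group.} Call $\alpha$ \emph{minor} if $\|q\alpha\|>L^{\eta-2}$ for all integers $1\le q\le L^\eta$. By Dirichlet's theorem, a minor $\alpha$ is within $q^{-2}$ of a reduced fraction whose denominator $q$ satisfies $L^\eta<q\le L^{2-\eta}$. For sets of integers $X,Y\subset(-L,L)$, the Cauchy--Schwarz inequality and Vinogradov's classical estimate give
\begin{equation}\label{e8}
\begin{aligned}
\Big|\sum_{x\in X,\,y\in Y}e(\alpha xy)\Big|^2&\ll L^2\sum_{|k|\le2L}\min\big(L,\|k\alpha\|^{-1}\big)\\
&\ll L^2\Big(\frac Lq+1\Big)(L+q\log q)\ll L^{4-\eta}\log L .
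\end{aligned}
\end{equation}

Choose $a_{ij}\in\F_p\smallsetminus\{0\}$, for $1\le i<j\le d$, independently and uniformly. For given $t\in\F_p\smallsetminus\{0\}$, the probability that $ta_{ij}/p$ is not minor is at most $4L^{2\eta-2}$. We have $p(4L^{2\eta-2})^D=o(1)$. Also, the Pfaffian of the $a_{ij}$ vanishes with probability $O_d(1/p)$. We can therefore fix the $a_{ij}$ so that:
\begin{itemize}
\item[--] for each $t\ne0$, at least one of the numbers $ta_{ij}/p$ is minor;
\item[--] the alternating matrix with entries $a_{ij}$ above the diagonal is invertible.
\end{itemize}
Let $H$ be the Heisenberg group $\F_p^d\times\F_p$ with the law
$$
(x,z)(x',z')=\Big(x+x',\ z+z'+\sum_{i<j}a_{ij}x_ix_j'\Big),
$$
and let $Z=\{0\}\times\F_p$ be its centre. Put
$$
A_0=\{0,1,\dots,L-1\}^d\times\F_p .
$$
Every set $uA_0v$ has $L^dp$ elements, and its square has $(2L-1)^dp$ elements. In particular i) holds for large $L$.

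\medskip\noindent
\textbf{Second step: filling the centre.} Let $r=\lceil8D/\eta\rceil$ and $s=16rD$. Let $A$ be as in ii), and let $\pi$ be a Freiman $2$-isomorphism from $uAv$ into a group $G$. If $c$ is small enough, Proposition \ref{prop6} gives $B\subset uAv$, with $|B|\ge L^{-\eta/10}|A_0|$, on which $\pi$ is an $s$-isomorphism. Write $P=BB^{-1}$.

For each $i$, the projection of $B$ to $\F_p^d$ has at least $L^{1-\eta/10}$ points on some line parallel to the $i$-th basis vector $\mathbf e_i$. So there is a set of integers $X_i\subset(-L,L)$, with $|X_i|\ge L^{1-\eta/10}$, such that $P$ contains an element $g_i(l)=(l\mathbf e_i,*)$ for each $l\in X_i$. For $i<j$ we have
$$
[g_i(l);g_j(l')]=(0,a_{ij}ll')\in P^4 .
$$
Take $r$ independent random commutators of this form for each pair $i<j$. Their product equals $(0,z)$ with probability
$$
\frac1p\sum_{t\in\F_p}e\Big(\frac{-tz}p\Big)\prod_{i<j}
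\bigg(\frac1{|X_i||X_j|}\sum_{l\in X_i,\,l'\in X_j}e\Big(\frac{ta_{ij}ll'}p\Big)\bigg)^r .
$$
For $t\ne0$, one of the inner averages has modulus at most $L^{-\eta/4}$, by \eqref{e8}. The probability is thus at least $1/p-L^{-r\eta/4}>0$. Hence $Z\subset P^{s/4}$.

\medskip\noindent
\textbf{Third step: the order of the model.} Since $\pi$ is an $s$-isomorphism on $B$, the rule
$$
\theta(b_1b_2^{-1}\cdots b_{s-1}b_s^{-1})=\pi(b_1)\pi(b_2)^{-1}\cdots\pi(b_{s-1})\pi(b_s)^{-1}
$$
defines an injective map $\theta:P^{s/2}\to G$. It satisfies $\theta(xy)=\theta(x)\theta(y)$ for $x,y\in P^{s/4}$. In particular $\theta(Z)$ is a group of order $p$.

Choose $l_i\in X_i\smallsetminus\{0\}$, and put $h_i=\theta(g_i(l_i))$. These elements centralize $\theta(Z)$, and $[h_i;h_j]=\theta(0,a_{ij}l_il_j)$ for $i<j$. On the group generated by $\theta(Z)$ and the $h_i$, the map
$$
w\mapsto\big([w;h_1],\dots,[w;h_d]\big)\in\theta(Z)^d
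$$
is therefore a homomorphism. Its kernel contains $\theta(Z)$. It is surjective, because our alternating matrix is invertible and the $l_i$ are nonzero modulo $p$. We conclude that $|G|\ge p^{d+1}$.

Finally, as $L\to\infty$,
$$
\frac{\log p^{d+1}}{\log|A_0|}\longrightarrow\frac{(d+1)(2-3\eta)D}{d+(2-3\eta)D}.
$$
The right-hand side tends to $d-1/d$ as $\eta\to0$, and Theorem \ref{th3} follows.

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, An example of a finitely presented solvable group, in \emph{Homological group theory}, London Math. Soc. Lecture Note Ser. 36, 1979, 205--211.

\bibitem{Bi} Y. Bilu, Structure of sets with small sumset, \emph{Ast\'erisque} 258 (1999), 77--108.

\bibitem{BS} K. Bou-Rabee and D. Studenmund, Full residual finiteness growths of nilpotent groups, arXiv:1406.3763.

\bibitem{BG} E. Breuillard and B. Green, Approximate groups. I. The torsion-free nilpotent case, \emph{J. Inst. Math. Jussieu} 10 (2011), 37--57.

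\bibitem{BGT} E. Breuillard, B. Green and T. Tao, The structure of approximate groups, \emph{Publ. Math. IH\'ES} 116 (2012), 115--221.

\bibitem{CS} E. Croot and O. Sisask, A probabilistic technique for finding almost-periods of convolutions, \emph{Geom. Funct. Anal.} 20 (2010), 1367--1396.

\bibitem{DW} H. Dietrich and I. M. Wanless, Small partial Latin squares that embed in an infinite group but not into any finite group, arXiv:1705.02540.

\bibitem{G} B. Green, A note on Freiman models, unpublished note, 2008.

\bibitem{GR} B. Green and I. Z. Ruzsa, Freiman's theorem in an arbitrary abelian group, \emph{J. Lond. Math. Soc.} 75 (2007), 163--175.

\bibitem{GT1} B. Green and T. Tao, Compressions, convex geometry and the Freiman--Bilu theorem, \emph{Q. J. Math.} 57 (2006), 495--504.

\bibitem{GT2} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, \emph{Ann. of Math.} 175 (2012), 465--540.

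\bibitem{Ha} P. Hall, The Frattini subgroups of finitely generated groups, \emph{Proc. London Math. Soc.} 11 (1961), 327--352.

\bibitem{HH} N. Hegyv\'ari and F. Hennecart, A note on Freiman models in Heisenberg groups, \emph{Israel J. Math.} 189 (2012), 397--411.

\bibitem{Ho} M. V. Horo\v{s}evski\u{\i}, On automorphisms of finite groups, \emph{Math. USSR Sb.} 22 (1974), 584--594.

\bibitem{JT} Y. Jing and C.-M. Tran, Convex models and quantitative structures of approximate groups, arXiv:2612.50744.

\bibitem{Le} A. Leibman, Polynomial sequences in groups, \emph{J. Algebra} 201 (1998), 189--206.

\bibitem{LM} G. P. Leonardi and S. Masnou, On the isoperimetric problem in the Heisenberg group $\mathbb H^n$, \emph{Ann. Mat. Pura Appl.} 184 (2005), 533--553.

\bibitem{Ro} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{Ru} I. Z. Ruzsa, Sumsets and structure, in \emph{Combinatorial number theory and additive group theory}, Birkh\"auser, 2009, 87--210.

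\bibitem{Sa} T. Sanders, On the Bogolyubov--Ruzsa lemma, \emph{Anal. PDE} 5 (2012), 627--655.

\bibitem{Sh} I. D. Shkredov, Some remarks on products of sets in the Heisenberg group and in the affine group, arXiv:1907.03357.

\bibitem{T} T. Tao, Product set estimates for non-commutative groups, \emph{Combinatorica} 28 (2008), 547--594.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{TT} R. Tessera and M. Tointon, Properness of nilprogressions and the persistence of polynomial growth of given degree, \emph{Discrete Anal.} 2018, Paper No. 17.

\end{thebibliography}

\end{document}
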